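# Global consensus on expander networks for decentralized optimization on compact submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decentralized projected Riemannian gradient methods DPRGD and DPRGT of Deng and Hu rest on a local analysis of the consensus problem over a compact submanifold $M\subset\mathbb R^N$. We study this problem globally. Using Banchoff's spherical two-piece property, we prove that every second-order critical point is a consensus point once the second singular value of the mixing matrix is at most $1/(4N)$. This covers rotation and unitary groups and Stiefel, Grassmann and flag manifolds, with any number of agents. For $\mathrm{SO}(d)$, $\mathrm U(d)$ and connected Stiefel manifolds, the absolute constant $1/17$ suffices. For an arbitrary compact submanifold, we show that good expanders are robustly free of spurious critical points of this kind if and only if complete graphs are. These results extend the theorem that expanders are globally synchronizing beyond the circle. They imply that damped DPRGD and DPRGT converge from almost every initial point, with a number of consensus steps of optimal order in the spectral gap. They also show that the random graph process synchronizes on these matrix manifolds at the moment it becomes connected, and that rotation synchronization on $\mathrm{SO}(d)$ has no spurious local optima up to noise of order $\sqrt{n/\log n}$.

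## 1. Introduction

Principal component analysis, subspace learning and rotation estimation all ask a network of agents to agree on one point of a manifold. Their common model is

$$\min\ \frac1n\sum_{i=1}^n f_i(x_i)\quad\text{s.t.}\quad x_1=\dots=x_n,\quad x_i\in M, \tag{1.1}$$

where $M\subset\mathbb R^N$ is a compact submanifold and only agent $i$ knows $f_i$. The agents communicate through a mixing matrix $W$ with second singular value $\sigma_2$. They seek agreement by descending on the consensus potential $\sum_{i,j}W_{ij}\|x_i-x_j\|^2$.

Deng and Hu [9], following work on the Stiefel manifold [8], introduced projected gradient descent (DPRGD) and gradient tracking (DPRGT) methods for (1.1). Their analysis needs $t\gtrsim\log n/(1-\sigma_2)$ consensus steps per iteration and an initial point close to consensus. They later removed the first requirement by shrinking the initial neighborhood [12]. The second requirement has a topological cause. Markdahl [18] showed that if $M$ is not simply connected, then long cycles support stable configurations far from consensus. This applies to $\mathrm{SO}(d)$, $\mathrm U(d)$ and real Grassmann manifolds. It is therefore natural to ask how well connected a network must be for such traps to disappear.

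Answers are known in three situations.

On the complete graph, Sarlette and Sepulchre [23] excluded spurious local minimizers for homogeneous manifolds on which linear functions have no spurious local extrema. On arbitrary connected graphs, McRae and Boumal [21], improving [19], did so for the real Stiefel manifold $\mathrm{St}(d,r)$ with $r\le d-2$ and for the complex one with $3r\le 2d$.

On the circle, the question is the global synchronization problem for Kuramoto oscillators. Abdalla, Bandeira, Kassabov, Souza, Strogatz and Townsend [1] proved that good expanders synchronize, which settled a conjecture of Ling, Xu and Bandeira [17] on random graphs. Jain, Mizgerd and Sawhney [13] proved the hitting-time version, and McRae [20] showed that $\sigma_2<1/3$ suffices; see also [22]. A positive spectral gap alone is not enough, since random 3-regular graphs fail [6].

To our knowledge, no corresponding expander theorem was available for $\mathrm{SO}(3)$, for Grassmann manifolds, or for a general class of submanifolds.

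### 1.1. Contribution

- **Expanders synchronize on matrix manifolds.** If $M$ has the spherical two-piece property and $\sigma_2\le 1/(4N)$, then all second-order critical points of the consensus problem are consensus points (Theorem 3.1). The threshold does not involve the number of agents, the curvature or the diameter. For $\mathrm{SO}(d)$, $\mathrm U(d)$ and connected Stiefel manifolds, it improves to $1/17$ in every dimension (Theorem 3.2).

- **A characterization for all compact submanifolds.** Global consensus on good expanders holds robustly in the embedding exactly when it does on complete graphs (Theorem 3.3). Otherwise, after an arbitrarily small perturbation of $M$, traps persist for all large numbers of consensus steps.

- **Decentralized methods without local initialization.** With a consensus step size depending only on $M$, DPRGT attains its $O(1/K)$ rate from almost every initial point (Theorem 4.2), and DPRGD reaches an approximate second-order stationary point (Theorem 4.3). For DPRGT on the manifolds of Theorem 3.2, $t=\lceil 3/(1-\sigma_2)\rceil$ consensus steps suffice. This order cannot be improved in general.

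- **Random networks and rotation synchronization.** On every two-piece manifold, the random graph process has no spurious minimizer at its connection time (Corollary 5.1). The maximum likelihood problem for rotation synchronization has no spurious local optimum on $\mathrm{SO}(d)^n$ up to noise level $c_d\sqrt{n/\log n}$ (Corollary 5.2).

### 1.2. Notation

Throughout, $M\subset\mathbb R^N$ is a compact connected smooth submanifold of positive dimension, without boundary. We write $T_xM$ and $N_xM$ for its tangent and normal spaces, $P_x$ for the orthogonal projector onto $T_xM$, and $\mathrm{II}_x$ for the second fundamental form. The nearest-point projection is $\mathcal P_M$. Matrices carry the real Frobenius inner product.

Agents have weights $\pi_i>0$ with $\sum_i\pi_i=1$. For arrays $\mathbf a=(a_1,\dots,a_n)$, put

$$\hat a=\mathbb E\,a=\sum_i\pi_ia_i,\qquad J\mathbf a=\hat{\mathbf a}=(\hat a,\dots,\hat a),\qquad \langle\mathbf a,\mathbf b\rangle=\sum_i\pi_i\langle a_i,b_i\rangle,$$

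and $\operatorname{Var}(\mathbf a)=\|\mathbf a-\hat{\mathbf a}\|^2$. Gradients and Hessians on $(\mathbb R^N)^n$ refer to this inner product. We let $\bar x$ be any point of $\mathcal P_M(\hat x)$. For $\mathbf x\in M^n$ we then have $\|\mathbf x-\bar{\mathbf x}\|^2\le2\operatorname{Var}(\mathbf x)$.

## 2. Preliminary

The manifold $M$ is $R$-proximally smooth for some $R>0$; see [9, Section 2]. Thus $\mathcal P_M$ is smooth at distance less than $R$ from $M$, and

$$\langle u,z-x\rangle\le\frac{\|u\|}{2R}\|z-x\|^2\qquad(x,z\in M,\ u\in N_xM). \tag{2.1}$$

The Riemannian Hessian of $\frac12\|\cdot-y\|^2$ at $x\in M$ is the quadratic form

$$H_{x,y}(v)=\|v\|^2-\langle y-x,\mathrm{II}_x(v,v)\rangle,\qquad v\in T_xM.$$

We also regard it as a symmetric operator on $T_xM$.

A point $\mathbf x\in M^n$ is a *second-order critical point* of a $C^2$ function $\Phi$ if, for all tangent vectors $\mathbf v$,

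$$\langle\nabla\Phi(\mathbf x),\mathbf v\rangle=0,\qquad \langle\mathbf v,\nabla^2\Phi(\mathbf x)\mathbf v\rangle+\langle\nabla\Phi(\mathbf x),\mathrm{II}(\mathbf v,\mathbf v)\rangle\ge0, \tag{2.2}$$

where $\mathrm{II}$ acts blockwise. Every local minimizer satisfies (2.2).

A *network* is a nonnegative matrix $W$ with unit row sums and $\pi_iW_{ij}=\pi_jW_{ji}$. We set $\sigma_2=\|W-J\|$. Uniform weights give the symmetric doubly stochastic matrices of [9]. Define

$$\mathcal E(\mathbf a,\mathbf b)=\langle\mathbf a,(I-W)\mathbf b\rangle=\frac12\sum_{i,j}\pi_iW_{ij}\langle a_i-a_j,b_i-b_j\rangle,$$

and $\mathcal E(\mathbf a)=\mathcal E(\mathbf a,\mathbf a)$. Then

$$\big|\mathcal E(\mathbf a,\mathbf b)-\langle\mathbf a-\hat{\mathbf a},\mathbf b-\hat{\mathbf b}\rangle\big|\le\sigma_2\sqrt{\operatorname{Var}(\mathbf a)\operatorname{Var}(\mathbf b)}. \tag{2.3}$$

The consensus problem is to minimize $\phi_W(\mathbf x)=\frac12\mathcal E(\mathbf x)$ over $M^n$. With $\mathbf y=W\mathbf x$, the conditions (2.2) become

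$$y_i-x_i\in N_{x_i}M,\qquad \sum_i\pi_iH_{x_i,y_i}(v_i)\ge\langle\mathbf v,W\mathbf v\rangle. \tag{2.4}$$

**Definition 2.1.** The network $W$ is *benign on $M$* if every second-order critical point of $\phi_W$ on $M^n$ satisfies $x_1=\dots=x_n$.

**Definition 2.2** (Banchoff [3]). The manifold $M$ has the *(spherical) two-piece property* if $M\cap B$ is connected or empty whenever $B$ is a closed ball or the complement of an open ball.

Connected taut submanifolds have this property, and products of taut submanifolds are taut [7]. Orbits of isotropy representations of symmetric spaces are taut [4, 24]. Hence the following have the two-piece property:

- spheres, $\mathrm{SO}(d)$ and $\mathrm U(d)$;
- real Stiefel manifolds $\mathrm{St}(d,r)$ with $r<d$, and all complex Stiefel manifolds;
- symmetric or Hermitian matrices with a prescribed spectrum, which include the Grassmann and flag manifolds;
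- products of these, such as oblique manifolds.

## 3. Global landscape of the consensus problem

Our first theorem allows signed and matrix-valued couplings. This generality is used in Section 5.2.

**Theorem 3.1.** *Let $M\subset\mathbb R^N$ have the two-piece property. Let $\mathcal L$ be a self-adjoint operator on $(\mathbb R^N)^n$ with*

$$a(I-J)\preceq\mathcal L\preceq b(I-J),\qquad b>0,\qquad \frac ab>1-\frac1{2N}.$$

*Then every second-order critical point of $\frac12\langle\mathbf x,\mathcal L\mathbf x\rangle$ on $M^n$ is a consensus point. In particular, every network with $\sigma_2\le1/(4N)$ is benign on $M$.*

For orthogonality constraints, the dependence on the dimension disappears.

**Theorem 3.2.** *Let $M$ be $\mathrm{SO}(d)$, a real Stiefel manifold $\mathrm{St}(d,r)$ with $r<d$, or a complex Stiefel manifold with $r\le d$. Then every network with $\sigma_2\le1/17$ is benign on $M$.*

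For general $M$, two families of test networks decide the question. A *weighted complete network* has $W_{ij}=\pi_j$. A *weighted star* has a center $0$ and leaves $1,\dots,l$, with $W_{0i}=\nu_i$, $W_{i0}=1$, $\pi_0=1/2$ and $\pi_i=\nu_i/2$. The phrase "all manifolds near $M$" refers to the images of the embeddings in some $C^\infty$ neighborhood of the inclusion.

**Theorem 3.3.** *For every $M$, the following are equivalent.*

(a) *Every complete network with uniform weights is benign on all manifolds near $M$.*

(b) *Every weighted complete network and every weighted star is benign on $M$.*

(c) *There is $\sigma_*>0$ such that every network with $\sigma_2\le\sigma_*$ is benign on all manifolds near $M$.*

*In (a) and (c), the neighborhood is independent of the network.*

*If these conditions fail, there are manifolds $M'$ arbitrarily near $M$ with the following property. For some $n$, and every network on $n$ agents with uniform weights and $\sigma_2<1$, the potential $\phi_{W^t}$ has a strict local minimizer outside the consensus set for all large $t$.*

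**Remark 3.4.** Since $\sigma_2(W^t)=\sigma_2^t$, Theorem 3.2 applies to $W^t$ once $t\ge\log17/\log(1/\sigma_2)$. This is optimal within a factor of five, already on the circle.

To see this, take the ring with $n\ge5$, $W_{ii}=1/2$ and $W_{i,i\pm1}=1/4$. Its eigenvalues are $w_k=\cos^2(\pi k/n)$, and $\sigma_2=w_1$. At $x_j=e^{2\pi\mathrm ij/n}$, the Hessian of $\phi_{W^t}$ has eigenvalues

$$w_1^t-\tfrac12(w_{k-1}^t+w_{k+1}^t).$$

The mode $k=0$ is a common rotation, and the modes $2\le k\le n-2$ are positive. Since $w_2\le w_1^4$, the modes $k=\pm1$ are positive whenever $2\sigma_2^t>1+\sigma_2^{4t}$. This holds for $\sigma_2^t\ge0.55$, so the configuration is then a spurious local minimizer.

### 3.1. Two key lemmas

Inequality (2.1) controls chords by the worst curvature of $M$. Under the two-piece property, they are controlled by the curvature at one endpoint. The next lemma is a quantitative form of the classical fact that nondegenerate local extrema of distance functions are then global [3, 7].

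**Lemma 3.5.** *Let $M$ have the two-piece property. If $y-x\in N_xM$ and $H_{x,y}\succeq\lambda I$, then*

$$\|z-y\|^2-\|x-y\|^2\ge\lambda\|z-x\|^2\qquad\text{for all }z\in M.$$

*Proof.* Fix $\lambda'<\lambda$ with $\lambda'\ne1$, and put $y'=x+(y-x)/(1-\lambda')$. Then $x$ is a critical point of $\|\cdot-y'\|^2$ on $M$, and

$$H_{x,y'}=\frac{H_{x,y}-\lambda'I}{1-\lambda'}.$$

If $\lambda'<1$, then $x$ is a strict local minimizer. It is therefore an isolated point of the connected set $\{z\in M:\|z-y'\|\le\|x-y'\|\}$, hence its only point. If $\lambda'>1$, the same argument outside the open ball shows that $x$ is the global maximizer. In both cases,

$$0\le(1-\lambda')\big(\|z-y'\|^2-\|x-y'\|^2\big)=\|z-y\|^2-\|x-y\|^2-\lambda'\|z-x\|^2.$$

Let $\lambda'\uparrow\lambda$. ∎

We next apply this inequality between all pairs of agents, whether or not they are neighbors. On an expander, disagreement forces a typical agent to have a direction in which it moves at little cost. Moving the agents together along these directions then lowers the potential.

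**Lemma 3.6.** *Let $M$ have the two-piece property. Let $\mathbf x$ be a second-order critical point of $\Phi$ on $M^n$, and suppose that $\nabla^2\Phi(\mathbf x)\preceq bI-cJ$ with $b,c>0$. Then*

$$\langle\nabla\Phi(\mathbf x),\mathbf x-\hat{\mathbf x}\rangle\le\Big(b-\frac c{2N}\Big)\operatorname{Var}(\mathbf x).$$

*Proof.* By scaling we may take $b=1$. Put $\mathbf y=\mathbf x-\nabla\Phi(\mathbf x)$ and $H_i=H_{x_i,y_i}$. By (2.2), we have $y_i-x_i\in N_{x_i}M$ and

$$\sum_i\pi_iH_i(v_i)\ge c\|\hat v\|^2\qquad\text{for all tangent }\mathbf v. \tag{3.1}$$

In particular, the least eigenvalue $\lambda_i$ of $H_i$ is nonnegative. Let $u_i$ be a corresponding unit eigenvector, and put $U=\sum_i\pi_iu_iu_i^\top$.

Use $v_i=\langle u_i,e\rangle u_i$ in (3.1), and sum over $e$ in an orthonormal basis of $\mathbb R^N$. Since $\operatorname{tr}U=1$,

$$\sum_i\pi_i\lambda_i\ge c\|U\|_F^2\ge\frac cN. \tag{3.2}$$

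Lemma 3.5 gives

$$\lambda_i\|x_j-x_i\|^2\le\|x_j-y_i\|^2-\|x_i-y_i\|^2.$$

Multiply by $\pi_i\pi_j$ and sum. For each $i$ we have $\sum_j\pi_j\|x_j-x_i\|^2\ge\operatorname{Var}(\mathbf x)$. By (3.2), the left side is therefore at least $(c/N)\operatorname{Var}(\mathbf x)$. The right side equals

$$2\langle\mathbf x-\hat{\mathbf x},\mathbf y\rangle=2\operatorname{Var}(\mathbf x)-2\langle\nabla\Phi(\mathbf x),\mathbf x-\hat{\mathbf x}\rangle.$$

Rearranging proves the lemma. ∎

### 3.2. Proof of Theorem 3.1

The hypothesis implies $\mathcal LJ=0$. Lemma 3.6 with $c=b$ gives

$$a\operatorname{Var}(\mathbf x)\le\langle\mathcal L\mathbf x,\mathbf x-\hat{\mathbf x}\rangle\le b\Big(1-\frac1{2N}\Big)\operatorname{Var}(\mathbf x).$$

Hence $\operatorname{Var}(\mathbf x)=0$. For $\mathcal L=I-W$, take $a=1-\sigma_2$ and $b=1+\sigma_2$. The hypothesis then reads $\sigma_2<1/(4N-1)$. ∎

### 3.3. Proof of Theorem 3.2

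Put $\sigma=1/17$, $\tau=\sigma/(1-\sigma)=1/16$ and $\kappa=(1+\sigma)/(1-\sigma)=1+2\tau$. Suppose that $\mathbf X$ is a second-order critical point with $\operatorname{Var}(\mathbf X)>0$.

After common left and right multiplications, $\hat X$ is a real diagonal $d\times r$ matrix with entries

$$1\ge s_1\ge\dots\ge s_{r-1}\ge|s_r|.$$

Here $s_r\ge0$, except possibly for $\mathrm{SO}(d)$, where $r=d$. Since $\operatorname{Var}(\mathbf X)=\sum_k(1-s_k^2)$, we have $|s_r|<1$.

*Step 1: the last entry is at most $\tau$.* Varying one agent in (2.4) gives $H_{X_i,Y_i}\succeq0$. All points of $M$ have the same norm, so Lemma 3.5 yields $\langle Z,Y_i\rangle\le\langle X_i,Y_i\rangle$ for every $Z\in M$. Take $Z$ to be the $d\times r$ identity and average over $i$:

$$\sum_ks_k\le\langle\mathbf X,W\mathbf X\rangle\le\sum_ks_k^2+\sigma\sum_k(1-s_k^2).$$

Equivalently,

$$\sum_k(1-s_k)(s_k-\tau)\le0. \tag{3.3}$$

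Thus $s_r\le\tau$.

*Step 2: rank-one variations.* The first-order condition says that $((I-W)\mathbf X)_i=X_iS_i$ with $S_i$ Hermitian. Since $\mathrm{II}_X(V,V)=-XV^*V$, the second-order condition is

$$\mathcal E(\mathbf V)\ge\mathbb E\operatorname{tr}(VSV^*).$$

We use the tangent vectors $\Gamma-X\Gamma^*X$ of McRae and Boumal [21], with $\Gamma$ of rank one. For unit vectors $a,b$, put $p_i=X_ib$, $q_i=X_i^*a$ and $z_i=a^*X_ib$. Then $\|p_i\|=1$, $\|q_i\|\le1$, and

$$\mathcal E(\mathbf p)=\mathbb E\,b^*Sb,\qquad\mathcal E(\mathbf q)=\mathbb E\,q^*Sq.$$

In the complex case, take $V_i=\zeta ab^*-\bar\zeta p_iq_i^*$ and average over $\zeta\in\{1,\mathrm i\}$. The cross terms cancel, leaving

$$\mathcal E(\mathbf p\mathbf q^*)\ge\mathcal E(\mathbf p)+\mathcal E(\mathbf q),$$

where products of arrays are taken blockwise. Choose $a=e_r$ and $b=e_r$, and put $Q=\mathbb E\|q\|^2\le1$. By (2.3), $\kappa Q\ge1+Q-2s_r^2$. This forces $2\tau+2\tau^2\ge1$, which is false. The complex case is proved.

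In the real case, take $V_i=ab^\top-p_iq_i^\top$. Then

$$\operatorname{tr}(VSV^\top)=b^\top Sb+q^\top Sq-2z\,q^\top Sb,\qquad\mathbb E[z\,q^\top Sb]=\mathcal E(\mathbf z).$$

Therefore

$$\mathcal E(\mathbf p\mathbf q^\top)+2\mathcal E(\mathbf z)\ge\mathcal E(\mathbf p)+\mathcal E(\mathbf q). \tag{3.4}$$

*Step 3: for $\mathrm{SO}(d)$, the last two entries are small.* An orthogonal matrix of determinant $-1$ has trace at most $d-2$. Applying this to $X_i\operatorname{diag}(1,\dots,1,-1)$ and averaging gives

$$\sum_{k<d}(1-s_k)\ge1-s_d. \tag{3.5}$$

If $s_{d-1}\ge\tau$, then (3.3) and (3.5) give $(1-s_d)(s_{d-1}+s_d-2\tau)\le0$. So in all cases $s_{d-1}+s_d\le2\tau$.

Next sum (3.4) over all coordinate vectors $a,b$. Put $D_{ij}=d-\langle X_i,X_j\rangle$, so that $\mathcal E(\mathbf X)=\sum_{i,j}\pi_iW_{ij}D_{ij}$. The sum reads

$$\sum_{i,j}\pi_iW_{ij}(2dD_{ij}-D_{ij}^2)+2\mathcal E(\mathbf X)\ge2d\,\mathcal E(\mathbf X).$$

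Jensen's inequality gives $\mathcal E(\mathbf X)^2\le2\mathcal E(\mathbf X)$. Hence $\operatorname{Var}(\mathbf X)\le2(1+\tau)$.

If $s_d<0$, then (3.5) also gives

$$\operatorname{Var}(\mathbf X)\ge(1+|s_d|)\sum_k(1-|s_k|)\ge2(1+|s_d|).$$

Together with Step 1, this shows that $|s_d|\le\tau$. It follows that $s_{d-1}\le3\tau$.

*Step 4: a variation on the last block.* For $\mathrm{SO}(d)$, put $l=2$ and let both $a$ and $b$ range over $\{e_{d-1},e_d\}$. For $r<d$, put $l=1$, $b=e_r$ and $a\in\{e_r,e_{r+1}\}$.

Let $B_i$ be the corresponding $2\times l$ block of $X_i$. Define

$$u=\|\hat B\|^2\le10\tau^2,\qquad\beta=\mathbb E\|B\|^2\le l,\qquad Q=\sum_{a,b}\mathbb E\|q\|^2\le2l.$$

Summing over the chosen pairs $(a,b)$, we have

$$\sum\operatorname{Var}(\mathbf p)=2l-2u,\qquad\sum\operatorname{Var}(\mathbf q)=Q-lu,\qquad\sum\operatorname{Var}(\mathbf z)=\beta-u.$$

The entries of the matrices $\mathbb E\,pq^\top$ include all entries of the second-moment matrix of $\operatorname{vec}B$. That matrix has size $2l$ and trace $\beta$. Hence

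$$\sum\operatorname{Var}(\mathbf p\mathbf q^\top)\le Q-\frac{\beta^2}{2l}.$$

Since $2\beta-\beta^2/(2l)\le3l/2$, inequalities (3.4) and (2.3) imply

$$\kappa\big(Q+\tfrac32l-2u\big)\ge2l-2u+Q-lu.$$

Using $\kappa=1+2\tau$ and $Q\le2l$, we obtain $7\tau+u\ge1/2$. But $7\tau+10\tau^2=122/256<1/2$. This contradiction completes the proof. ∎

### 3.4. Proof of Theorem 3.3

Complete networks have $\sigma_2=0$, so (c) implies (a).

**(a) implies (b).** Suppose that a weighted complete network or star has a second-order critical point outside the consensus set. Merge agents at the same position. In a star, delete the leaves located at the center and renormalize. These operations restrict the potential to a submanifold, up to a positive factor, so they preserve second-order criticality. We may thus assume that the $x_i$ are distinct. At most one agent then has $y_i=x_i$.

Choose bump functions $\chi_i$ with disjoint supports and $\chi_i=1$ near $x_i$. Let $M'$ be the image of

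$$z\mapsto z-\frac\delta2\sum_i\chi_i(z)\|z-x_i\|^2(y_i-x_i),$$

where $\delta>0$ is small. This preserves the points $x_i$ and their tangent spaces. It adds $\delta\sum_i\pi_i\|y_i-x_i\|^2\|v_i\|^2$ to the Hessian of $\phi_W$.

A null vector of the new Hessian must be supported on the agent with $y_i=x_i$. On such a vector the Hessian equals $\pi_i(1-W_{ii})\|v_i\|^2$, and $W_{ii}<1$. So the new Hessian is positive definite, and the local minimizer persists under small changes of the potential.

The potential of a star is a limit of rescaled potentials of complete networks with weights $(1-\varepsilon,\varepsilon\nu_1,\dots,\varepsilon\nu_l)$. In either case, we obtain a nondegenerate spurious minimizer for a complete network with rational weights $n_i/n$. By (2.4), each $H_{x_i,y_i}$ is positive definite there.

Replace agent $i$ by $n_i$ copies. Split a tangent vector into its averages over the groups of copies and the deviations from these averages. The Hessian is positive definite on both parts and has no cross term. Thus we have a nondegenerate spurious minimizer for the uniform complete network, and (a) fails. Since $W^t\to J$ whenever $\sigma_2<1$, persistence also proves the last assertion of the theorem.

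**(b) implies (c).** Suppose that (c) fails. Then there are embeddings $\iota_k$ tending to the inclusion, networks with $\sigma_2\to0$, and second-order critical points on $\iota_k(M)$ with variances $V_k>0$. The manifolds $\iota_k(M)$ satisfy (2.1) with a common $R$.

Identify $\iota_k(M)$ with $M$. Pass to a subsequence along which $\sum_i\pi_i\delta_{x_i}$ converges weakly to a probability measure $\mu$. For a smooth tangent field $v$, evaluated at the agents, (2.2) says

$$\mathcal E(\mathbf x,\mathbf v)=0,\qquad\mathcal E(\mathbf v)+\mathcal E(\mathbf x,\mathrm{II}(\mathbf v,\mathbf v))\ge0. \tag{3.6}$$

The three functions $x$, $v$ and $\mathrm{II}(v,v)$, computed in the embedding $\iota_k$, converge in $C^1(M)$.

*Case 1: $\mu$ is not a point mass.* Put $\nu=\mu$ and $p=\int x\,d\nu$. By (2.3), $\mathcal E$ converges on these functions to the covariance under $\nu$. So (3.6) gives $p-x\in N_xM$ on $\operatorname{supp}\nu$, and

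$$\int H_{x,p}(v)\,d\nu\ge\Big\|\int v\,d\nu\Big\|^2.$$

With $E=\mathbb R^N$ and $q(w)=\|w\|^2$, this is equivalent to

$$\int H_{x,p}(v)\,d\nu-2\Big\langle w,\int v\,d\nu\Big\rangle+q(w)\ge0\qquad(w\in E). \tag{3.7}$$

*Case 2: $\mu=\delta_p$.* Put $d_i=\|x_i-\bar x\|$ and $z_i=\|y_i-\hat x\|$. For large $k$ we have $\|\hat x-\bar x\|\le R/4$. If $d_i\le R/4$, then (2.1) gives

$$\begin{aligned}d_i^2&=\langle y_i-x_i,\bar x-x_i\rangle+\langle\hat x-y_i,\bar x-x_i\rangle+\langle\hat x-\bar x,x_i-\bar x\rangle\\&\le\tfrac38d_i^2+\tfrac98z_id_i.\end{aligned}$$

Hence $d_i\le2z_i$, and these agents contribute at most $4\sigma_2^2V_k$ to $\sum_i\pi_id_i^2$.

Let $\varepsilon_k$ be the total weight of the other agents. Then $\varepsilon_k\to0$ and $V_k\le4\sigma_2^2V_k+O(\varepsilon_k)$. It follows that $\varepsilon_k>0$ and $V_k=O(\varepsilon_k)$, and that the agents with $d_i\le R/4$ contribute $o(\varepsilon_k)$. In particular, $\sum_i\pi_id_i=o(\sqrt{\varepsilon_k})$.

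Pass to a further subsequence along which the normalized distribution of the other agents converges to $\nu$. Then $p\notin\operatorname{supp}\nu$. Apply (2.3) and expand the covariance around $\bar x$. For any functions $a_k\to a$ and $b_k\to b$ in $C^1(M)$, the preceding estimates give

$$\varepsilon_k^{-1}\mathcal E(a_k,b_k)\to\int\langle a(x)-a(p),b(x)-b(p)\rangle\,d\nu.$$

We can choose $w=v(p)$ independently of the values of $v$ on $\operatorname{supp}\nu$. Put $m=\int x\,d\nu$. The first condition in (3.6) gives $m-p\in N_pM$, and $p-x\in N_xM$ on $\operatorname{supp}\nu$. The second gives (3.7) with $E=T_pM$ and $q=H_{p,m}$.

*Reduction to finite support.* In both cases, (3.7) extends by density to bounded measurable fields. Taking $w=0$ shows that $H_{x,p}\succeq0$ almost everywhere. Define

$$Q_x(w)=\sup_{v\in T_xM}\{2\langle w,v\rangle-H_{x,p}(v)\}.$$

Insert $v=(H_{x,p}+\delta I)^{-1}P_xw$ in (3.7) and let $\delta\downarrow0$. Monotone convergence gives

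$$\int Q_x(w)\,d\nu\le q(w).$$

Conversely, this inequality implies (3.7). It also shows that $Q_x$ is, almost everywhere, a finite quadratic form on $E$ with integrable coefficients.

We now use the Richter–Tchakaloff theorem [25]: the integrals of finitely many integrable functions are reproduced by a finitely supported probability measure, whose atoms can be taken in any given set of full measure. Apply it to $x$, $\|x\|^2$ and $Q_x$. We may then assume that $\nu$ is finitely supported, and that it is not a point mass in Case 1.

The conditions obtained are exactly (2.4), for a weighted complete network in Case 1 and for a weighted star centered at $p$ in Case 2. Neither configuration is a consensus point. This contradicts (b). ∎

## 4. Decentralized projected gradient-type methods without local initialization

### 4.1. The algorithms

Let $f=\frac1n\sum_if_i$. We consider the update

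$$x_{i,k+1}=\mathcal P_M\Big((1-\eta)x_{i,k}+\eta\sum_jW^t_{ij}x_{j,k}-\eta\alpha v_{i,k}\Big). \tag{4.1}$$

The choice $\alpha=0$ is the projected consensus iteration. DPRGD takes $v_{i,k}=\operatorname{grad}f_i(x_{i,k})$. DPRGT takes $v_{i,k}=P_{x_{i,k}}s_{i,k}$, where $s_{i,0}=\operatorname{grad}f_i(x_{i,0})$ and

$$s_{i,k+1}=\sum_jW^t_{ij}s_{j,k}+\operatorname{grad}f_i(x_{i,k+1})-\operatorname{grad}f_i(x_{i,k}).$$

For $\eta=1$ these are the updates of [9]. A consensus step size $\eta$ also appears in [8, 12]. Here it keeps the argument of $\mathcal P_M$ in the region where the projection is smooth, however far apart the agents are.

### 4.2. Convergence analysis

**Assumption 4.1.** The manifold $M$ is real analytic. The weights are uniform and $\sigma_2<1$. Each $f_i$ is $C^2$, with $\|\nabla f_i\|\le L$ and $\|\nabla^2f_i\|\le L$ on the convex hull of $M$. Finally, $0<\eta\le\eta_M$, where $\eta_M$ is the constant of Lemma 4.4 below.

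**Theorem 4.2.** *Let Assumption 4.1 hold, and let $W^t$ be benign on $M$. For almost every $\mathbf x_0\in M^n$, the consensus iteration converges to a consensus point, and its consensus error eventually decreases at a linear rate. For each such $\mathbf x_0$, there is $\alpha_0>0$ such that DPRGT with $0<\alpha\le\alpha_0$ satisfies*

$$\sum_{k\ge0}\Big(\|\operatorname{grad}f(\bar x_k)\|^2+\frac1n\sum_i\|x_{i,k}-\bar x_k\|^2\Big)<\infty.$$

*In particular, the smallest of the first $K$ terms is $O(1/K)$.*

By Section 3, the following choices make $W^t$ benign.

| Manifold | Sufficient number of consensus steps |
|---|---|
| $\mathrm{SO}(d)$, $\mathrm U(d)$, connected Stiefel manifolds | $\lceil3/(1-\sigma_2)\rceil$ |
| Two-piece manifolds in $\mathbb R^N$ | $\lceil\log(4N)/(1-\sigma_2)\rceil$ |
| Manifolds satisfying Theorem 3.3(b) | $\lceil\log(1/\sigma_*)/(1-\sigma_2)\rceil$ |

The threshold $\alpha_0$ depends on the problem and on $\mathbf x_0$, and we do not bound the length of the initial phase. For DPRGD, the step size can be chosen independently of both $\mathbf x_0$ and $n$.

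**Theorem 4.3.** *Let Assumption 4.1 hold. Suppose that $M$ has the two-piece property, the $f_i$ are real analytic, $\sigma_2^t\le1/(8N)$ and $0<\alpha\le1/(8NL)$. For almost every $\mathbf x_0$, DPRGD converges to a point $\mathbf x$ with*

$$\|\mathbf x-\hat{\mathbf x}\|\le8NL\alpha,\qquad\|\operatorname{grad}f(\bar x)\|\le C\alpha,\qquad\operatorname{Hess}f(\bar x)\succeq-C\alpha I.$$

*The constant $C$ depends only on $M$ and a bound on the first three derivatives of the $f_i$.*

For principal component analysis, all second-order critical points of $f$ are global minimizers. The limit in Theorem 4.3 therefore approaches the optimal set as $\alpha\to0$.

#### 4.2.1. Avoiding saddle points

Put $F(\mathbf x)=\frac1n\sum_if_i(x_i)$ and $\Phi=\phi_{W^t}+\alpha F$.

**Lemma 4.4.** *There is $\eta_M\in(0,1/2]$, depending only on $M$, with the following property. Let Assumption 4.1 hold with $0\le\alpha L\le1$, and let $\Phi$ be real analytic. Then, from almost every initial point, DPRGD converges to a second-order critical point of $\Phi$.*

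*Proof.* The iteration is $T(\mathbf x)=\mathcal P_M(\mathbf x-\eta\mathbf d)$, applied blockwise, where

$$\mathbf d=(I-W^t)\mathbf x+\alpha\operatorname{grad}F.$$

The blocks of $\mathbf d$ and the operator norm of its derivative are bounded in terms of $M$ alone. All constants in this proof depend only on $M$.

Within distance $O(\eta)$ of $x\in M$ we have $D\mathcal P_M=P_x+O(\eta)$. Hence $DT[\mathbf v]=\mathbf v+O(\eta\|\mathbf v\|)$, and $T$ is a local diffeomorphism for small $\eta$.

The tangential part of $\mathbf d$ is $\mathbf g=\operatorname{grad}\Phi$, and small normal displacements do not change the projection. Therefore

$$T(\mathbf x)-\mathbf x=-\eta\mathbf g+O(\eta^2\|\mathbf g\|).$$

Applying (2.1) blockwise, as in [9, Lemma 4.2], gives

$$\Phi(T(\mathbf x))\le\Phi(\mathbf x)+\langle\mathbf g,T(\mathbf x)-\mathbf x\rangle+O(\|T(\mathbf x)-\mathbf x\|^2).$$

For small $\eta$ we conclude that

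$$\Phi(\mathbf x)-\Phi(T(\mathbf x))\ge\tfrac12\|\mathbf g\|\,\|T(\mathbf x)-\mathbf x\|,\qquad\tfrac\eta2\|\mathbf g\|\le\|T(\mathbf x)-\mathbf x\|\le2\eta\|\mathbf g\|.$$

For an analytic function, these descent conditions force a sequence with an accumulation point to converge [2]; we apply this in an analytic chart around that point. The limit is critical.

At a critical point, $\mathbf d$ is normal. Let $H$ be the block diagonal operator with blocks $H_{x_i,x_i-\eta d_i}$. It is positive definite for small $\eta$. Differentiating the optimality condition for the projection gives

$$DT=I-\eta H^{-1}\operatorname{Hess}\Phi.$$

If the Hessian has a negative eigenvalue, then $DT$ has an eigenvalue greater than one. For a $C^1$ map with everywhere invertible derivative, the initial points whose orbits converge to such fixed points form a null set [14, Theorem 2]. ∎

#### 4.2.2. Proof of Theorem 4.2

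Apply Lemma 4.4 with $\alpha=0$. Since $W^t$ is benign, the consensus iteration converges to consensus from almost every $\mathbf x_0$. Fix such a point. The remaining argument is local and follows the pattern of [9]. The constants $c,C>0$ below do not depend on $k$ or $\alpha$.

Write $\sigma=\sigma_2^t$ and $g_{i,k}=\operatorname{grad}f_i(x_{i,k})$. Put $e_k=\|\mathbf x_k-\hat{\mathbf x}_k\|$ and $w_k=\|\mathbf s_k-\hat{\mathbf s}_k\|$. The tracking recursion gives

$$\hat s_k=\hat g_k,\qquad w_{k+1}\le\sigma w_k+\|\mathbf g_{k+1}-\mathbf g_k\|. \tag{4.2}$$

Thus $\|\mathbf s_k\|\le C$ for all $k$.

We have $\mathcal P_M(x+u)=x+P_xu+O(\|u\|^2)$ by [9, Lemma 4.3]. By (2.1), the normal component of $x_j-x_i$ at $x_i$ is $O(\|x_j-x_i\|^2)$. Hence

$$\mathbf x_{k+1}=\mathbf x_k-\eta(I-W^t)\mathbf x_k-\eta\alpha\mathbf v_k+O(e_k^2+\alpha^2\|\mathbf s_k\|^2). \tag{4.3}$$

Consequently, there is $e_*\in(0,R/2)$ such that

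$$e_k\le e_*\quad\Longrightarrow\quad e_{k+1}\le(1-c)e_k+C\alpha\|\mathbf s_k\|. \tag{4.4}$$

For $\alpha=0$ this is the linear rate. For small $\alpha$ it shows that the region $e_k\le e_*$ is invariant.

Choose $k_0$ at which the consensus iteration has error below $e_*/2$. As $\alpha\to0$, the first $k_0$ iterates of DPRGT converge to those of the consensus iteration. So, for all small $\alpha$, DPRGT satisfies $e_k\le e_*$ for every $k\ge k_0$.

Let $\tilde f=f\circ\mathcal P_M$ and $q_k=\|\nabla\tilde f(\hat x_k)\|$. For $k\ge k_0$, each of $\hat s_k$, $\hat v_k$ and $\operatorname{grad}f(\bar x_k)$ differs from $\nabla\tilde f(\hat x_k)$ by $O(e_k)$. In particular,

$$\|\mathbf s_k\|\le q_k+w_k+Ce_k.$$

Averaging (4.3) over the agents, and using (4.2), (4.4) and Young's inequality, we obtain

$$\begin{aligned}\tilde f(\hat x_{k+1})&\le\tilde f(\hat x_k)-\tfrac12\eta\alpha q_k^2+Ce_k^2+C\alpha^2\|\mathbf s_k\|^2,\\ e_{k+1}^2&\le(1-c)e_k^2+C\alpha^2\|\mathbf s_k\|^2,\\ w_{k+1}^2&\le\sigma w_k^2+Ce_k^2+C\alpha^2\|\mathbf s_k\|^2.\end{aligned}$$

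Choose $A$ large and then $\alpha_0$ small. The quantity $\tilde f(\hat x_k)+Ae_k^2+w_k^2$ then decreases by at least $\frac14\eta\alpha q_k^2+e_k^2$ at each step. It is bounded below, so $\sum_k(q_k^2+e_k^2)<\infty$. This proves the theorem. ∎

#### 4.2.3. Proof of Theorem 4.3

By Lemma 4.4, the limit $\mathbf x$ is a second-order critical point of $\Phi$ for almost every $\mathbf x_0$. Put $\sigma=\sigma_2^t$ and $e=\|\mathbf x-\hat{\mathbf x}\|$. Since $\nabla^2\Phi\preceq(1+\sigma+\alpha L)I-J$, Lemma 3.6 gives

$$(1-\sigma)e^2-\alpha Le\le\Big(1+\sigma+\alpha L-\frac1{2N}\Big)e^2.$$

Thus $e\le8NL\alpha$.

Fix a unit vector $v\in T_{\bar x}M$, and move all agents by the flow $\gamma_s$ of the field $x\mapsto P_xv$. At $s=0$, the first two derivatives of $\|\gamma_s(x_i)-\gamma_s(x_j)\|^2$ are $O(\|x_i-x_j\|^2)$. Those of $\phi_{W^t}$ are therefore $O(e^2)=O(\alpha^2)$.

By (2.2), the first derivative of $F$ along this motion is $O(\alpha)$, and the second is at least $-C\alpha$. These differ from the corresponding derivatives of $f(\gamma_s(\bar x))$ by $O(e)$. The curve $\gamma_s(\bar x)$ has velocity $v$ and normal acceleration at $s=0$. So the latter derivatives are $\langle\operatorname{grad}f(\bar x),v\rangle$ and $\langle v,\operatorname{Hess}f(\bar x)v\rangle$. ∎

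## 5. Applications

### 5.1. Random networks

For a graph without isolated vertices, take $W_{ij}=1/\deg(i)$ on edges, and $\pi_i$ proportional to $\deg(i)$. Then $\phi_W$ is a positive multiple of the sum of $\|x_i-x_j\|^2$ over the edges.

**Corollary 5.1.** *Fix a manifold $M\subset\mathbb R^N$ with the two-piece property. With probability tending to one as $n\to\infty$, each of the following graphs is benign on $M$:*

(i) *the random graph process at the first time it is connected;*

(ii) *the Erdős–Rényi graph $G(n,p)$ with $p\ge(1+\delta)\log n/n$, for fixed $\delta>0$;*

(iii) *a random $k$-regular graph, for fixed $k\ge64N^2$.*

*For fixed $k\ge1155$, a random $k$-regular graph is, with probability tending to one, benign on all the manifolds of Theorem 3.2 simultaneously.*

*Proof.* Hoffman, Kahle and Paquette [11] prove that, with high probability, $\sigma_2=O(1/\sqrt{\log n})$ in cases (i) and (ii). Friedman [10] proves that $\sigma_2\le(2\sqrt{k-1}+o(1))/k$ for random $k$-regular graphs. Apply Theorems 3.1 and 3.2. ∎

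The time in (i) is optimal, since a disconnected graph has minimizers outside the consensus set.

### 5.2. Rotation synchronization

Let $Z_1,\dots,Z_n\in\mathrm{SO}(d)$ be unknown, and suppose we observe

$$C_{ij}=Z_iZ_j^\top+\theta\,\Xi_{ij}.$$

The matrices $\Xi_{ij}$, $i<j$, are independent with standard Gaussian entries, while $\Xi_{ji}=\Xi_{ij}^\top$ and $\Xi_{ii}=0$. The maximum likelihood problem is

$$\max_{X\in\mathrm{SO}(d)^n}\ \sum_{i,j}\langle C_{ij},X_iX_j^\top\rangle. \tag{5.1}$$

For $d=2$, its landscape is studied in [5, 20, 22]. For $d\ge3$, earlier guarantees use a spectral initialization or a convex relaxation [15], or enlarge the search space to a Stiefel manifold with extra dimensions [16, 21]. The next result concerns (5.1) itself.

**Corollary 5.2.** *For each $d\ge2$ there is $c_d>0$ with the following property. If $0\le\theta\le c_d\sqrt{n/\log n}$, then, with probability tending to one, every second-order critical point of the maximization problem (5.1) is a global maximizer.*

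*Proof.* We first construct a critical point by the leave-one-out method of [15, 27], with a Lipschitz truncation in the spirit of [26]. In this proof, norms are unweighted and constants depend only on $d$.

By rotational invariance, assume that $Z_i=I$. Put $\Delta=\theta\Xi/n$ and $\omega=\theta\sqrt{\log n/n}\le c_d$. With high probability, $\|\Delta\|_{\rm op}=O(\omega)$. We choose a small $\rho>0$ and then take $c_d$ small enough, so that in particular $\|\Delta\|_{\rm op}\le\rho$.

Let $[\,\cdot\,]$ denote projection onto the Frobenius ball of radius $\rho$. Define a map of $\mathrm{SO}(d)^n$ by

$$T(X)_i=\mathcal P_{\mathrm{SO}(d)}\big(I+[\operatorname{sym}\hat X-I]+[(\Delta X)_i]\big).$$

The derivative of the projection at $I$ vanishes on symmetric matrices. Hence $T$ has Lipschitz constant $O(\rho)\le1/2$. Let $X$ be its fixed point.

Obtain $\Delta^{(m)}$ from $\Delta$ by setting block row and column $m$ to zero. Let $X^{(m)}$ be the corresponding fixed point if $\|\Delta^{(m)}\|_{\rm op}\le\rho$, and the array of identities otherwise. Then $X^{(m)}$ is independent of $\Delta-\Delta^{(m)}$.

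Block $m$ of $(\Delta-\Delta^{(m)})X^{(m)}$ has Gaussian entries of variance at most $\theta^2/n$. The remaining blocks have total norm at most $\sqrt d\,\|\Delta\|_{\rm op}$. A union bound gives

$$\max_m\|(\Delta-\Delta^{(m)})X^{(m)}\|_F=O(\omega)$$

with high probability. The contraction property then gives $\|X-X^{(m)}\|_F=O(\omega)$. Thus $\|(\Delta X)_m\|_F=O(\omega)<\rho$ for every $m$. Also,

$$\operatorname{sym}X_i-I=-\tfrac12(X_i-I)^\top(X_i-I)=O(\rho^2).$$

Both truncations are therefore inactive at $X$.

Write $\hat X=B+\Omega$, with $B\succ0$ symmetric and $\Omega$ skew-symmetric. The fixed-point equation makes $X_i^\top(B+(\Delta X)_i)$ symmetric for each $i$. Averaging shows that $\hat X^\top B$ is symmetric. Hence $\Omega B+B\Omega=0$, and so $\Omega=0$. It follows that $(CX/n)_i=\Lambda_iX_i$, with $\Lambda_i$ symmetric and $\Lambda_i=I+O(\rho)$.

The symmetric matrix $S=\operatorname{diag}(\Lambda_i)-C/n$ satisfies

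$$SX=0,\qquad\|S-(I-XX^\top/n)\|_{\rm op}=O(\rho).$$

Parametrize $\mathrm{SO}(d)^n$ by $(X_iU_i)_i$. Up to a constant and a positive factor, (5.1) becomes the minimization of $\langle U,\mathcal LU\rangle$, where

$$\mathcal L=\operatorname{diag}(X_i)^\top S\operatorname{diag}(X_i).$$

We have $\mathcal LJ=0$ and $\|\mathcal L-(I-J)\|_{\rm op}=O(\rho)$. For small $\rho$, Theorem 3.1 applies with $N=d^2$. Every second-order critical point thus has $U_1=\dots=U_n$. These points are globally optimal because $\mathcal L\succeq0$. ∎

## 6. Conclusion

The topological traps of the consensus problem disappear on good expanders for all two-piece manifolds, with a threshold independent of the number of agents. For a general compact submanifold, they disappear robustly exactly when they do so on complete graphs. This removes the local initialization hypothesis from damped DPRGD and DPRGT on the standard matrix manifolds, and it gives global landscape theorems for random networks and rotation synchronization.

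We have not determined whether an absolute threshold works for all two-piece manifolds. It also remains open whether Theorem 4.2 holds with $\eta=1$, or with a gradient step size independent of the initial point.
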